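\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\PP{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\GG{{\mathbb G}}
\def\mm{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Additive actions and invariant forms]
{Additive actions on hypersurfaces and invariant forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivan Arzhantsev and Andrey Popovskiy proved that additive actions on hypersurfaces of degree $d\ge 2$ in $\PP^{n+1}$ are classified by local algebras of dimension $n+2$ with an irreducible invariant $d$-linear form. We give a short self-contained proof of this theorem. The acting group is itself an affine hypersurface inside the algebra, and its equation divides every invariant form. The argument needs no linearization of line bundles, no description of the algebra of invariants, and no formula for the equation or its degree.
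\end{abstract}
\maketitle

\section*{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero and write $\GG_a^n$ for the vector group $(\KK^n,+)$. An additive action on a hypersurface $H\subseteq\PP^{n+1}$ realizes $\GG_a^n$ as a group of projective transformations having a dense orbit in $H$.

Brendan Hassett and Yuri Tschinkel~\cite{HT} described faithful cyclic $\GG_a^n$-modules by pairs $(R,W)$, where $R$ is a finite-dimensional local algebra and $W$ is a generating subspace of its maximal ideal $\mm$; see also the earlier work of Friedrich Knop and Herbert Lange~\cite{KL}. Hypersurfaces arise when $W$ is a hyperplane in $\mm$, and their degree was computed by Ivan Arzhantsev and Elena Sharoyko~\cite[Theorem~5.1]{AS}. Arzhantsev and Andrey Popovskiy~\cite[Theorem~2]{AP} then showed that the action is encoded by $R$ and a multilinear form on $R$, the polarization of the equation of $H$. Such forms were applied to cubics by Ivan Bazhov~\cite{Ba} and to quadrics of corank two by Yingqi Liu~\cite{Li}.

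The proof in~\cite{AP} lifts the action to a vector space by a theorem on linearization of line bundles, and applies the Hassett--Tschinkel correspondence. It then uses the fact, stated there without proof, that the algebra of invariants has two free generators, and normalizes the equation inside the resulting pencil of invariant hypersurfaces. The later treatment of Arzhantsev and Yulia Zaitseva~\cite[Section~2]{AZ}, summarized in~\cite[Section~2]{ABZ}, also builds on the Hassett--Tschinkel correspondence. It presents $H$ as the closure of $\exp W$, writes the equation of $H$ through the logarithmic series, and shows that this equation is irreducible of the expected degree.

The aim of this note is to prove the theorem of Arzhantsev and Popovskiy from textbook facts alone. We never compute the equation $f_W$ of the closure of $\exp W$. It is irreducible by definition, and an invariant that vanishes at the unit vanishes on $\exp W$, so it is divisible by $f_W$. This observation replaces both the algebra of invariants and the study of the explicit equation. It also shows that the form determines $W$, a point needed for bijectivity and left implicit in~\cite{AP}. Since $f_W$ is defined inside the algebra, there is no normalization to make and no dependence on a cyclic vector to check.

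The constructions themselves are known. The identification of a cyclic module with an algebra comes from~\cite{HT}, and we prove it by the evaluation argument of~\cite[Section~1.2]{AZ}. The model of $H$ as the closure of $\exp W$, with the unit lying on $H$, is taken from~\cite{AS,AZ}, and Lemma~\ref{key}(2) below is their logarithmic equation in implicit form. Only the shorter route to the theorem is claimed here.

Section~\ref{sec1} passes from actions to nilpotent operators. Section~\ref{sec2} contains the divisibility lemma, and the correspondence (Theorem~\ref{main}) is proved in Section~\ref{sec3}. In Section~\ref{sec4}, which the proof does not use, we recover the algebra of invariants and comment on the notion of irreducibility.

\section{Additive actions and nilpotent operators}
\label{sec1}

Throughout, $n\ge1$, the vector space $V$ has dimension $n+2$, and hypersurfaces are irreducible. The \emph{equation} of a projective hypersurface is the irreducible homogeneous polynomial that generates its ideal; it is unique up to a scalar. We use the finite series $\exp$ and $\log$, which are mutually inverse polynomial maps between nilpotent and unipotent operators.

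\begin{definition}
An \emph{additive action} on a hypersurface $H\subseteq\PP(V)$ is an effective regular action of $\GG_a^n$ on $\PP(V)$ that preserves $H$ and has an open orbit in $H$. Two additive actions are \emph{equivalent} if some isomorphism of the projective spaces identifies both the hypersurfaces and the groups of transformations.
\end{definition}

The following lemma is standard, and it has a direct proof.

\begin{lemma}\label{lift}
For an effective action of $\GG_a^n$ on $\PP(V)$ there is a unique subspace $W\subseteq\End V$ of commuting nilpotent operators such that $\exp W$ and $\GG_a^n$ have the same image in $\PGL(V)$. The dimension of $W$ is $n$.
\end{lemma}

\begin{proof}
Homomorphisms of linear algebraic groups preserve Jordan decomposition~\cite[Theorem~15.3]{Hu}, so the transformation defined by $s\in\GG_a^n$ has a unipotent representative $\rho(s)$. It equals $(n+2)g/\tr g$ for any representative $g$. Hence it is unique and depends regularly on $s$. Uniqueness gives $\rho(s)\rho(t)\rho(s)^{-1}=\rho(t)$. A product of commuting unipotent operators is unipotent, so uniqueness also gives $\rho(s)\rho(t)=\rho(s+t)$. Thus $\log\rho\colon\KK^n\to\End V$ is an injective additive polynomial map, which is linear because the characteristic is zero. Its image is the required subspace, and the uniqueness of $\rho(s)$ leaves no other choice.
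\end{proof}

\section{Hypersurfaces associated with local algebras}
\label{sec2}

All algebras are commutative, associative and unital. Let $R=\KK\oplus\mm$ be a local algebra of dimension $n+2$, and let $x_0\colon R\to\KK$ be the projection along the maximal ideal $\mm$. We identify $1+\mm$ with the affine chart $x_0\ne0$ of $\PP(R)$.

A hyperplane $W\subseteq\mm$ gives a group $G=\exp W\cong\GG_a^n$, which acts on $R$ and on $\PP(R)$ by multiplication. Since $\exp\colon\mm\to1+\mm$ is an isomorphism of varieties, $G$ is a closed irreducible subvariety of codimension one in the chart. Its closure $H_W\subseteq\PP(R)$ is therefore a $G$-stable hypersurface, and
\begin{equation}\label{chart}
H_W\cap(1+\mm)=G.
\end{equation}
The point $[1]$ has trivial stabilizer, and its orbit $G$ is open in $H_W$. So we have an additive action on $H_W$. Denote the equation of $H_W$ by $f_W$.

\begin{lemma}\label{key}
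The polynomial $f_W$ has the following properties.
\begin{enumerate}
\item It is $G$-invariant, vanishes at $1$, and is not identically zero on $\mm$.
\item $W=\{a\in\mm : f_W(\exp a)=0\}$.
\item Every homogeneous $G$-invariant polynomial $f$ with $f(1)=0$ is the product of $f_W$ and a homogeneous $G$-invariant polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\in W$. As $H_W$ is $G$-stable, we have $f_W(\exp(ta)x)=c(t)f_W(x)$, where $c$ is a polynomial without zeros. Hence $c(t)=c(0)=1$. The hypersurface $H_W$ passes through $[1]$, so it differs from the hyperplane $\PP(\mm)$ and, being irreducible, cannot contain it.

(2) This restates~\eqref{chart}.

(3) We have $f(g)=f(1)=0$ for all $g\in G$. So $f$ vanishes on $H_W$ and is divisible by $f_W$. The quotient is invariant because $f$ and $f_W$ are.
\end{proof}

\section{Invariant multilinear forms}
\label{sec3}

A symmetric $d$-linear form $F$ on $R$ is determined by the polynomial $f(x)=F(x,\dots,x)$ and is called its \emph{polarization}. Every homogeneous polynomial of degree $d$ has one. For a hyperplane $W\subseteq\mm$ consider the condition
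\begin{equation}\label{inv}
\sum_{i=1}^d F(b_1,\dots,ab_i,\dots,b_d)=0
\qquad\text{for all } a\in W,\ b_1,\dots,b_d\in R.
\end{equation}
It says exactly that $f$ is invariant under $\exp W$. Indeed, the sum is symmetric in $b_1,\dots,b_d$, so it vanishes identically if and only if it vanishes on the diagonal. Its value at $b_1=\dots=b_d=\exp(ta)x$ is the derivative of $f(\exp(ta)x)$ with respect to $t$.

\begin{definition}[cf.~\cite{AP}]\label{form}
A symmetric $d$-linear form $F$ on $R$ is \emph{invariant} if $F(1,\dots,1)=0$, $F|_{\mm}\ne0$, and \eqref{inv} holds for some hyperplane $W\subseteq\mm$ generating the algebra $R$. It is \emph{irreducible} if, for some such $W$, the polynomial $f$ is not a product of two non-constant homogeneous polynomials whose polarizations satisfy~\eqref{inv}.
\end{definition}

Two pairs $(R,F)$ and $(R',F')$ are \emph{equivalent} if an isomorphism of algebras $R\to R'$ takes $F$ to a nonzero multiple of $F'$.

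\begin{theorem}[{\cite[Theorem~2]{AP}}]\label{main}
For every $d\ge2$ there is a natural bijection between
\begin{enumerate}
\item[(a)] equivalence classes of additive actions on hypersurfaces of degree $d$ in $\PP^{n+1}$;
\item[(b)] equivalence classes of pairs $(R,F)$ consisting of a local algebra $R$ of dimension $n+2$ and an irreducible invariant $d$-linear form $F$ on $R$.
\end{enumerate}
Under this bijection, $F$ is the polarization of the equation of the hypersurface.
\end{theorem}

\begin{proof}
\emph{From a pair to an action.} Take $(R,F)$ and a hyperplane $W$ as in Definition~\ref{form}. By Lemma~\ref{key}(3) and the irreducibility of $F$, the polynomial $f$ is a nonzero scalar multiple of $f_W$. In particular, $f$ is an irreducible polynomial, so the same conclusion holds for every hyperplane satisfying~\eqref{inv}. Lemma~\ref{key}(2) now shows that this hyperplane is unique. We assign to $(R,F)$ the action of $\exp W$ on the hypersurface $H_W=\{f=0\}$, which has degree $d$. Since $W$ is unique, equivalent pairs give equivalent actions.

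\emph{From an action to a pair.} Given an additive action on $H\subseteq\PP(V)$, take $W$ from Lemma~\ref{lift} and let $R\subseteq\End V$ be the algebra generated by $W$. Its generators commute and are nilpotent, so $R$ is local and $W\subseteq\mm$. Choose $[v]$ in the open orbit of $H$ and consider the $(\exp W)$-equivariant linear map
$$
\varepsilon\colon R\to V,\qquad r\mapsto rv.
$$
It is surjective: the subspace $\PP(Rv)$ contains the orbit of $[v]$ and hence $H$, which lies in no hyperplane because $d\ge2$. It is injective: $rv=0$ implies $rV=rRv=Rrv=0$. Thus $\dim R=n+2$, the subspace $W$ is a hyperplane in $\mm$, and $\varepsilon$ identifies the orbit closures $H_W$ and $H$. So $f_W$ is an irreducible polynomial of degree $d$, and by Lemma~\ref{key}(1) its polarization $F_W$ is an irreducible invariant form. We assign to the action the pair $(R,F_W)$. This pair is built from $W$ alone. Equivalent actions have conjugate subspaces $W$ by Lemma~\ref{lift}, so they give equivalent pairs.

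\emph{The assignments are mutually inverse.} The action attached to $(R,F_W)$ is that of $\exp W$ on $H_W$, and $\varepsilon$ identifies it with the given one. Conversely, for the action attached to a pair $(R,F)$, the subspace of Lemma~\ref{lift} consists of the multiplications by elements of $W$. Since $W$ generates $R$, these operators generate the algebra of all multiplications by elements of $R$, which is canonically isomorphic to $R$. We therefore get back $(R,F_W)$, and $F_W$ is proportional to $F$.
\end{proof}

\section{Invariants and irreducibility}
\label{sec4}

The description of invariants used in~\cite{AP} also follows from Lemma~\ref{key}.

\begin{corollary}
The algebra of $(\exp W)$-invariant polynomials on $R$ is freely generated by $x_0$ and $f_W$.
\end{corollary}

\begin{proof}
Both $x_0$ and $f_W$ are invariant. If $p$ is a homogeneous invariant of degree $k$, then Lemma~\ref{key}(3) gives $p=p(1)x_0^k+f_Wp'$, where $p'$ is zero or a homogeneous invariant of smaller degree. By induction, $p\in\KK[x_0,f_W]$. Suppose that $P(x_0,f_W)=0$ is a nonzero relation of least degree. Evaluating it at scalars $\lambda\in R$ gives $P(\lambda,0)=0$. So $P$ is divisible by its second variable, and cancelling this variable contradicts minimality.
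\end{proof}

The proof of Theorem~\ref{main} shows that an invariant form $F$ is irreducible if and only if $f$ is an irreducible polynomial. This is the sense in which irreducibility is used in the proof of~\cite[Theorem~2]{AP}. The definition in~\cite{AP} speaks of products of invariant forms. There the invariance of the factors has to be read as condition~\eqref{inv}, as in Definition~\ref{form}: if both factors were also required to vanish at the unit, the theorem would be false.

\begin{example}
Let $R=\KK[t]/(t^3)$ and $W=\langle t\rangle$. In the coordinates $x_0+x_1t+x_2t^2$ we have $f_W=2x_0x_2-x_1^2$. The polarization of $f_W(f_W+x_0^2)$ is an invariant $4$-linear form. Both factors are irreducible polynomials, and the second does not vanish at $1$. So this form would count as irreducible under the other reading. But no plane quartic carries an additive action. Indeed, a nilpotent operator $a$ on $\KK^3$ satisfies $a^3=0$, so every orbit $s\mapsto[\exp(sa)v]$ is parametrized by polynomials of degree at most two.
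\end{example}

\end{document}
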